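\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\Sol}{\mathcal A_\theta^{\mathcal S}}
\newcommand{\Hinf}{H^{1,\infty}_{\mathbb L}}
\newcommand{\dom}{\operatorname{dom}}

\begin{document}

\title{Metric Spectral Triples on Noncommutative Solenoids and Wiener's Lemma by Localization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

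\begin{abstract}
We give short, self-contained proofs of the theorems of C. Farsi, T. Landry, N. Larsen and J. Packer on noncommutative solenoids. These algebras carry finitely summable spectral triples which make them Leibniz quantum compact metric spaces, which are limits of spectral triples on rotation algebras, and which have a smooth subalgebra stable under the holomorphic functional calculus. The last property is proved for every countable nilpotent group, multiplier and length function. Two elementary lemmas replace the deep results on which the original proofs depend. The first halves the support of a function without increasing its Lipschitz seminorm, and yields the theorem of Christ--Rieffel and Long--Wu. The second compares local $\ell^2$-norms of vectors along a central series, and yields the noncommutative Wiener's lemma.
\end{abstract}

\noindent\textit{2020 Mathematics Subject Classification:} 46L87, 22D15, 58B34, 43A20.

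\section{Introduction}

The purpose of this paper is to obtain the metric and smooth structures of noncommutative solenoids by direct estimates on the regular representation.

A. Connes \cite{Con89} observed that multiplication by a proper length function is a Dirac operator for a group $C^*$-algebra, and that such an operator defines a distance between states. M. Rieffel \cite{Rie} initiated the study of when distances of this kind induce the weak$^*$ topology. The noncommutative solenoids of F. Latr\'emoli\`ere and J. Packer \cite{LaPa} are twisted $C^*$-algebras of $\Z[\frac1p]^2$, a group which is not finitely generated and so has no proper word length.

C. Farsi, T. Landry, N. Larsen and J. Packer \cite{FLLP} found a suitable length function on this group by adding the real and $p$-adic absolute values. They proved that it gives a finitely summable spectral triple, that the triple defines a Leibniz quantum compact metric space, and that it is an inductive limit of triples on rotation algebras. They also proved that the algebra $\Hinf(G,\sigma)$ of rapidly summable functions is stable under the holomorphic functional calculus in $C^*(G,\sigma)$ for every countable nilpotent group $G$, and that it can serve as the smooth subalgebra of their triple. These are Theorems 3.9, 3.14, 3.21, 4.12 and Corollary 4.14 of \cite{FLLP}. We reprove them in full as Theorems \ref{thm:triple}, \ref{thm:qcms}, \ref{thm:limit}, \ref{thm:wiener} and Corollary \ref{cor:main}. Two of them are difficult, and for those \cite{FLLP} appeals to earlier work.

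The first is the metric statement. It rests on the theorem of M. Christ and Rieffel \cite{CR} on length functions of bounded doubling, as extended to twisted algebras by B. Long and W. Wu \cite{LW}. Later work on solenoids \cite{FLP} uses the same theorem. Christ and Rieffel cut a function along two interlaced families of annuli. They lose control of the Lipschitz seminorm in doing so, and must track an auxiliary seminorm through the decomposition. We instead use one positive definite cutoff. It halves the support, costs $O(1/R)$ in norm at scale $R$, and does not increase the Lipschitz seminorm at all. It can therefore be repeated, and the theorem follows by summing a geometric series.

The cutoff maps and their contractivity are already in \cite[Section 3]{CR}. Maps of this type are also used by R. Toyota \cite{Toy}, with higher order commutators, and by A. Austad and D. Kyed \cite{AK}, who assume the metric property. The commutator identity in our proof is a form of the IMS localization formula (see \cite{Sim}). Our contribution is the halving estimate, Lemma \ref{lem:halving}, and its iteration.

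The second difficult statement is the Wiener's lemma. In \cite{FLLP} it comes from an adaptation of an argument of P. Jolissaint \cite{Jol}, from J. Ludwig's symmetry theorem \cite{Lud} applied to a central extension of $G$ by the circle, and from Austad's generalization \cite{Aus} of a theorem of K. Gr\"ochenig and M. Leinert \cite{GL}. Symmetry of $\ell^1(G)$ for nilpotent $G$ is due to A. Hulanicki \cite{Hul70}; see also H. Leptin and D. Poguntke \cite{LP}. T. Omland \cite{Oml} has shown that symmetry fails for all groups which are not FC-hypercentral.

The closest work to ours is the recent elementary argument of D. Jaur\'e \cite[Sections 4--5]{Jau}, which treats FC-hypercentral groups and operator coefficients. We share its outline: descend a central series, split off a small $\ell^1$ tail, and absorb a polynomial loss in an exponential decay. Jaur\'e decomposes elements of the algebra over cosets, proves that the coset projections are contractive and the resulting norms submultiplicative, and expands powers into words in infinitely many pieces. We localize \emph{vectors} instead, in the spirit of J. Sj\"ostrand \cite{Sjo}. None of those three steps is then needed. They are replaced by the single inequality \eqref{eq:step}, in which the multiplier plays no part. The splitting off of a tail goes back at least to D. Newman \cite{New}, the passage from powers to inverses to Hulanicki \cite{Hul72}, and the removal of polynomial weights to T. Pytlik \cite{Pyt}.

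Section 2 fixes definitions. Section 3 treats the spectral triples, their metrics and their inductive limits. Section 4 proves the Wiener's lemma and assembles the main result. Apart from textbook functional analysis, the only result we quote is the equality of the full and reduced twisted $C^*$-algebras of an amenable group; for the groups concerned, even this is recovered in Remark \ref{rmk:full}.

\section{Preliminaries}

\begin{defn}[Connes \cite{Con89}]
Let a unital $C^*$-algebra $A$ act faithfully and unitally on a Hilbert space $H$, and let $D$ be self-adjoint with compact resolvent. We call $(A,H,D)$ a {\bf spectral triple} with {\bf smooth subalgebra} $\cA$ if $\cA$ is a dense $*$-subalgebra whose elements preserve $\dom D$ and have bounded commutator with $D$. It is {\bf finitely summable} if $(1+D^2)^{-t/2}$ has finite trace for some $t>0$.
\end{defn}

\begin{defn}[Rieffel \cite{Rie}, Latr\'emoli\`ere \cite{La}]
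Let $L$ be a seminorm on the self-adjoint part $\cA_{sa}$ of a dense unital $*$-subalgebra of $A$. The pair $(A,L)$ is a {\bf Leibniz quantum compact metric space} if $L$ is lower semicontinuous, its kernel is $\R1$, both $L(\frac{ab+ba}2)$ and $L(\frac{ab-ba}{2i})$ are at most $L(a)\|b\|+\|a\|L(b)$, and
\[
\mathrm{mk}_L(\mu,\nu)=\sup\{|\mu(a)-\nu(a)|:a\in\cA_{sa},\ L(a)\le1\}
\]
is a metric inducing the weak$^*$ topology on the states of $A$.
\end{defn}

\subsection{Inductive Systems of Spectral Triples}

\begin{defn}[Floricel--Ghorbanpour \cite{FG}]
Spectral triples $(A_n,H_n,D_n)$ with smooth subalgebras $\cA_n$ form an {\bf inductive system} if there are unital embeddings $\phi_n:A_n\to A_{n+1}$ and isometries $J_n:H_n\to H_{n+1}$ with $\phi_n(\cA_n)\subseteq\cA_{n+1}$, $J_na=\phi_n(a)J_n$ and $J_nD_n\subseteq D_{n+1}J_n$. Its {\bf inductive realization} consists of the direct limits of the algebras and of the Hilbert spaces, together with the closure of the operator defined by the $D_n$ on the union of their domains.
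\end{defn}

\subsection{Twisted Group Algebras and Noncommutative Solenoids}

Let $G$ be a countable discrete group with identity $e$. Let $\sigma$ be a multiplier on $G$, that is, a normalized $2$-cocycle with values in the unit circle. The Banach $*$-algebra $\ell^1(G,\sigma)$ is determined by $\delta_x\delta_y=\sigma(x,y)\delta_{xy}$ and $\delta_x^*=\delta_x^{-1}$. Its finitely supported elements form the $*$-subalgebra $C_C(G,\sigma)$. On $\ell^2(G)$ put
\[
\lambda(\delta_x)\delta_y=\sigma(x,y)\delta_{xy},\qquad \rho_x\delta_y=\sigma(y,x)\delta_{yx}.
\]
Then $\lambda$ extends to a $*$-representation of $\ell^1(G,\sigma)$, which is injective because $\lambda(f)\delta_e=f$. The norm closure of its range is $C^*_r(G,\sigma)$. By the cocycle identity, this algebra commutes with the unitaries $\rho_x$. If $G$ is amenable, in particular if it is nilpotent, $C^*_r(G,\sigma)$ equals the enveloping $C^*$-algebra $C^*(G,\sigma)$ \cite{ZM}.

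\begin{defn}[Latr\'emoli\`ere--Packer \cite{LaPa}]
Fix a prime $p$ and let $\Gamma=\Z[\frac1p]^2$. Let $\Omega_p$ be the set of sequences $\theta=(\theta_n)_{n\ge0}$ in $[0,1)$ with $p\theta_{n+1}\equiv\theta_n$ modulo $\Z$. For $\theta\in\Omega_p$, the {\bf noncommutative solenoid} is $\Sol=C^*(\Gamma,\sigma_\theta)$, where
\[
\sigma_\theta\big((a/p^j,r),(r',b/p^k)\big)=\exp(2\pi i\,\theta_{j+k}\,ab)\qquad(a,b\in\Z).
\]
\end{defn}

For $n\in\N$ let $\Gamma_n=(p^{-n}\Z)^2$ and $A_n=C^*(\Gamma_n,\sigma_\theta)$. The two standard generators of $\Gamma_n$ give unitaries with $UV=e^{2\pi i\theta_{2n}}VU$, so $A_n$ is the rotation algebra of angle $\theta_{2n}$. We also write $\Gamma_\infty=\Gamma$ and $A_\infty=\Sol$.

\section{Spectral Triples on Noncommutative Solenoids, and the Metrics They Define}

\subsection{Growth of the Length Function on $\Z[\frac1p]^2$}

\begin{defn}
A {\bf length function} on $G$ is a map $\LL:G\to[0,\infty)$ which vanishes exactly at $e$ and satisfies $\LL(x^{-1})=\LL(x)$ and $\LL(xy)\le\LL(x)+\LL(y)$. It is {\bf proper} if the balls $B(R)=\{x:\LL(x)\le R\}$ are finite. It has {\bf bounded doubling} with constant $C$ if, in addition, $|B(2R)|\le C|B(R)|$ for all $R\ge1$.
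\end{defn}

On $\Gamma$ and its subgroups we always use the length function of \cite{FLLP},
\[
\LL(r_1,r_2)=|r_1|+\|r_1\|_p+|r_2|+\|r_2\|_p,
\]
where $\|\cdot\|_p$ is the $p$-adic absolute value. Let $B_n(R)$ denote its ball in $\Gamma_n$.

\begin{lemma}\label{lem:growth}
Let $n\in\N\cup\{\infty\}$ and $v(R)=R\min(R,p^n)$. For $R\ge1$,
\[
(16p)^{-2}v(R)^2\le|B_n(R)|\le9v(R)^2.
\]
Hence $\LL$ has bounded doubling on $\Gamma_n$, with constant $(192p)^2$.
\end{lemma}

\begin{proof}
Let $q$ be the largest power of $p$ not exceeding $\min(R,p^n)$. The elements of $\Gamma_n$ whose coordinates have both absolute values at most $R$ form the set $Q(R)=(q^{-1}\Z\cap[-R,R])^2$. It has $(2\lfloor qR\rfloor+1)^2$ elements, so $v(R)^2/p^2\le|Q(R)|\le9v(R)^2$.

Now $B_n(R)\subseteq Q(R)$, which gives the upper bound. For $R\ge4$ we have $Q(R/4)\subseteq B_n(R)$ and $v(R/4)\ge v(R)/16$, which gives the lower bound. For $R<4$ the lower bound is less than $1$. Doubling follows from $v(2R)\le4v(R)$.
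\end{proof}

\subsection{Finitely Summable Spectral Triples}

Let $\LL$ be a proper length function on $G$, and let $D$ be multiplication by $\LL$ on $\ell^2(G)$. This operator is self-adjoint, and the finitely supported vectors form a core for it. Its resolvent is diagonal with entries tending to $0$, hence compact. For $a\in C^*_r(G,\sigma)$ define
\begin{equation}\label{eq:LD}
L_D(a)=\sup|\langle au,Dv\rangle-\langle aDu,v\rangle|\in[0,\infty],
\end{equation}
the supremum being over finitely supported unit vectors. As these span a core, $L_D(a)$ is finite exactly when $a$ preserves $\dom D$ and $[D,a]$ is bounded. In that case $L_D(a)=\|[D,a]\|$.

The operator $[D,\lambda(\delta_x)]$ sends $\delta_y$ to $(\LL(xy)-\LL(y))\sigma(x,y)\delta_{xy}$, so its norm is at most $\LL(x)$. Therefore
\begin{equation}\label{eq:comm}
L_D(\lambda(f))\le\sum_x|f(x)|\,\LL(x)\qquad(f\in\ell^1(G,\sigma)).
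\end{equation}
We write $D_n$ for this Dirac operator when $G=\Gamma_n$, and $\mathcal D_p=D_\infty$.

\begin{thm}\label{thm:triple}
For $\theta\in\Omega_p$ and $n\in\N\cup\{\infty\}$, $(A_n,\ell^2(\Gamma_n),D_n)$ is a finitely summable spectral triple with smooth subalgebra $C_C(\Gamma_n,\sigma_\theta)$. The trace of $(1+D_n^2)^{-t/2}$ is finite exactly for $t>4$ if $n=\infty$, and exactly for $t>2$ otherwise.
\end{thm}

\begin{proof}
Only the trace remains to be examined. For $t>0$ it equals
\[
\sum_{x\in\Gamma_n}(1+\LL(x)^2)^{-t/2}=\int_0^\infty tR\,(1+R^2)^{-t/2-1}\,|B_n(R)|\,dR.
\]
By Lemma \ref{lem:growth}, $|B_n(R)|$ has the exact order $R^4$ if $n=\infty$, and $R^2$ otherwise.
\end{proof}

\subsection{Quantum Compact Metric Spaces by Halving Supports}

In this subsection $\sigma$ is any multiplier on $G$, and $\LL$ has bounded doubling with constant $C$. Put $A=C^*_r(G,\sigma)$ and $\tau(a)=\langle a\delta_e,\delta_e\rangle$. Let $\cP_R$ be the finite-dimensional span of the $\lambda(\delta_x)$ with $x\in B(R)$.

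We identify a bounded function $\xi$ on $G$ with its multiplication operator. Then $\xi_x:=\rho_x\xi\rho_x^*$ is the function $y\mapsto\xi(yx^{-1})$. If $\xi$ and $\eta$ are real and finitely supported, then $\sum_x\|\xi_xu\|_2^2=\|\xi\|_2^2\|u\|_2^2$ for $u\in\ell^2(G)$, and likewise for $\eta$. So for any bounded family of operators $T_x$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
\Big\|\sum_{x\in G}\xi_xT_x\eta_x\Big\|\le\|\xi\|_2\,\|\eta\|_2\,\sup_x\|T_x\|,
\end{equation}
with the sum converging weakly.

\begin{lemma}\label{lem:halving}
There is a constant $\kappa$ such that for every $R\ge4$ there is a linear contraction $m_R:A\to\cP_R$ satisfying
\begin{enumerate}
\item[(1)] $\tau(m_Ra)=\tau(a)$ and $L_D(m_Ra)\le L_D(a)$ for all $a\in A$;
\item[(2)] $\|a-m_Ra\|\le\kappa L_D(a)/R$ for all $a\in\cP_{2R}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a smooth $\psi:\R\to[0,1]$ equal to $1$ on $[-\frac14,\frac14]$ and to $0$ outside $[-\frac12,\frac12]$. Let $\xi=\psi(\LL/R)/\|\psi(\LL/R)\|_2$, and define, for bounded $T$,
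\[
m_RT=\sum_{x\in G}\xi_xT\xi_x.
\]
This map is contractive by \eqref{eq:CS}. It multiplies the $(y,z)$ matrix entry of $T$ by $\omega(yz^{-1})$, where $\omega(x)=\sum_w\xi(xw)\xi(w)$. Thus $m_R\lambda(f)=\lambda(\omega f)$, with $\omega f$ the pointwise product. Since $\omega$ is supported in $B(R)$, we have $m_RA\subseteq\cP_R$. Since $\omega(e)=1$, the map preserves $\tau$. If $L_D(a)<\infty$, comparing entries gives $[D,m_Ra]=m_R[D,a]$. This proves (1).

Let $a\in\cP_{2R}$. Differentiating the entries of $e^{isD}ae^{-isD}$ and integrating back gives $\|[e^{isD},a]\|\le|s|L_D(a)$. Write $\psi(t)=\int\widehat\psi(s)e^{ist}\,ds$ and $c=\int|s\widehat\psi(s)|\,ds$. As $\|\psi(\LL/R)\|_2^2\ge|B(R/4)|$, we obtain
\[
\|[\xi,a]\|\le\frac{c\,L_D(a)}{R\,|B(R/4)|^{1/2}}.
\]
The same bound holds for $[\xi_x,a]=\rho_x[\xi,a]\rho_x^*$.

Let $\eta$ be the indicator function of $B(4R)$. The $(y,z)$ entry of $\xi_x[\xi_x,a]$ vanishes unless $yx^{-1}\in B(R/2)$ and $zy^{-1}\in B(2R)$, and these conditions force $\eta_x(z)=1$. Using $\sum_x\xi_x^2=1$, we find
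\[
a-m_Ra=\sum_x\xi_x[\xi_x,a]=\sum_x\xi_x[\xi_x,a]\eta_x.
\]
By \eqref{eq:CS} and four applications of doubling,
\[
\|a-m_Ra\|\le\frac{c\,L_D(a)}R\left(\frac{|B(4R)|}{|B(R/4)|}\right)^{1/2}\le\frac{c\,C^2}R\,L_D(a).\qedhere
\]
\end{proof}

\begin{thm}[cf. \cite{CR,LW}]\label{thm:qcms}
Let $\cA\subseteq A$ be a $*$-subalgebra which contains $\lambda(C_C(G,\sigma))$ and on which $L_D$ is finite. Then $A$, with $L_D$ restricted to $\cA_{sa}$, is a Leibniz quantum compact metric space. In particular this holds for $(\Sol,L_{\mathcal D_p})$ and for each $(A_n,L_{D_n})$.
\end{thm}

\begin{proof}
We claim that $\cK=\{a\in A:L_D(a)\le1,\ \tau(a)=0\}$ is totally bounded. By Lemma \ref{lem:halving}(2), $m_Ra\to a$ as $R\to\infty$ when $a$ is finitely supported. By contractivity, this holds for all $a\in A$.

Fix $a\in\cK$ and $R\ge4$. Choose $n$ with $\|a-m_{2^nR}a\|\le\kappa/R$. To $m_{2^nR}a$ apply $m_{2^{n-1}R},\dots,m_{2R},m_R$ in turn. Every element so obtained lies in $\cK$. The input of $m_{2^jR}$ lies in $\cP_{2^{j+1}R}$, and so is moved by at most $\kappa/(2^jR)$. We end with $b\in\cK\cap\cP_R$ such that
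\[
\|a-b\|\le\frac\kappa R+\sum_{j\ge0}\frac\kappa{2^jR}=\frac{3\kappa}R.
\]
If $b=\lambda(f)$, then $f(e)=0$ and $\|\LL f\|_2=\|[D,b]\delta_e\|_2\le1$. So $\cK\cap\cP_R$ is a bounded subset of a finite-dimensional space, and the claim follows.

The rest is standard \cite{Rie}. The distance $\mathrm{mk}_{L_D}(\mu,\nu)$ is the supremum of $|\mu-\nu|$ on $\cK\cap\cA_{sa}$. It is finite, and it separates states because $\cA$ is dense. Weak$^*$ convergence of states is uniform on the totally bounded set $\cK$. So the identity is a continuous bijection from the weak$^*$ compact state space onto this metric space, hence a homeomorphism.

If $L_D(a)=0$, then all multiples of $a-\tau(a)1$ lie in the bounded set $\cK$, so $a$ is a scalar. Formula \eqref{eq:LD} exhibits $L_D$ as a supremum of continuous seminorms, so it is lower semicontinuous. The Leibniz inequalities follow from $[D,ab]=[D,a]b+a[D,b]$. The last assertion follows from Lemma \ref{lem:growth}.
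\end{proof}

\subsection{Passage to the Limit from Rotation Algebras}

\begin{thm}\label{thm:limit}
The triples $(A_n,\ell^2(\Gamma_n),D_n)$, $n\in\N$, with smooth subalgebras $C_C(\Gamma_n,\sigma_\theta)$, form an inductive system under the inclusions. Its realization is the spectral triple $(\Sol,\ell^2(\Gamma),\mathcal D_p)$ with smooth subalgebra $C_C(\Gamma,\sigma_\theta)$. The resolvents converge in norm, and for each finitely supported $f$ the commutators $[D_n,\lambda(f)]$ are uniformly bounded.
\end{thm}

\begin{proof}
The space $\ell^2(\Gamma)$ is the orthogonal sum of the spaces $\rho_x\ell^2(\Gamma_n)$, where $x$ runs over coset representatives. Hence an element of $C_C(\Gamma_n,\sigma_\theta)$ has the same norm on $\ell^2(\Gamma_n)$ as on $\ell^2(\Gamma)$. The $A_n$ are thus an increasing sequence of subalgebras of $\Sol$ with dense union.

The inclusions $I_n:\ell^2(\Gamma_n)\to\ell^2(\Gamma)$ intertwine the representations and the Dirac operators. The union of the $\dom D_n$ contains the finitely supported vectors, so it is a core for $\mathcal D_p$. This identifies the realization. Finally, $\LL\ge p^{n+1}$ outside $\Gamma_n$, so
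\[
\|(\mathcal D_p-i)^{-1}-I_n(D_n-i)^{-1}I_n^*\|\le p^{-n-1},
\]
and the bound \eqref{eq:comm} does not depend on $n$.
\end{proof}

\section{Spectrally Invariant Smooth Subalgebras for Nilpotent Groups}

Now $\LL$ is an arbitrary length function on $G$; it need not be proper.

\begin{defn}[cf. \cite{Jol,FLLP}]
For $s\ge0$ put $\|f\|_{1,s}=\sum_x|f(x)|(1+\LL(x))^s$. Let $\ell^1_s(G,\sigma)$ be the space on which this norm is finite, and let $\Hinf(G,\sigma)=\bigcap_{s\ge0}\ell^1_s(G,\sigma)$.
\end{defn}

The weight $w=1+\LL$ is symmetric and submultiplicative. So each $\ell^1_s(G,\sigma)$ is a Banach $*$-algebra, and $\Hinf(G,\sigma)$ is a Fr\'echet $*$-algebra containing $C_C(G,\sigma)$. If $\LL$ is the indicator function of $G\setminus\{e\}$, then $\Hinf(G,\sigma)=\ell^1(G,\sigma)$.

\subsection{Neumann Series in the Weighted Algebras}

\begin{lemma}\label{lem:weights}
If $g\in\Hinf(G,\sigma)$ and $\|g^k\|_1<1$ for some $k\ge1$, then $1-g$ is invertible in $\Hinf(G,\sigma)$.
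\end{lemma}

\begin{proof}
We have $w(x_1\cdots x_n)\le n\max_iw(x_i)$, so $w(x_1\cdots x_n)^s\le n^s\sum_iw(x_i)^s$. For $h=g^k$ this gives
\[
\|h^n\|_{1,s}\le n^{s+1}\,\|h\|_{1,s}\,\|h\|_1^{n-1}.
\]
Thus $\sum_{n\ge0}h^n$ converges in every norm, and $(1+g+\dots+g^{k-1})\sum_{n\ge0}h^n$ inverts $1-g$.
\end{proof}

\subsection{Wiener's Lemma from Local $\ell^2$-Norms}

For a nonempty set $S\subseteq G$ and $u\in\ell^2(G)$, put
\[
|u|_S=\sup_{x\in G}\|1_{xS}\,u\|_2.
\]
This norm increases with $S$, from $\|u\|_\infty$ at $S=\{e\}$ to $\|u\|_2$ at $S=G$. For $g\in\ell^1(G,\sigma)$, let $\|g\|_{[S]}$ be the operator norm of $\lambda(g)$ with respect to $|\cdot|_S$. Every $\lambda(\delta_x)$ is an isometry for $|\cdot|_S$. Hence
\begin{equation}\label{eq:ends}
\|g\|_{[S]}\le\|g\|_1,\qquad\|g\|_{[G]}=\|\lambda(g)\|,\qquad\|g\|_{[\{e\}]}=\|g\|_1.
\end{equation}
For the last equality, note that $(\lambda(g)u)(e)=\sum_x\sigma(x,x^{-1})g(x)u(x^{-1})$, and choose $u$ finitely supported with suitable phases.

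\begin{lemma}\label{lem:central}
Let $N\subseteq M$ be normal subgroups of $G$ with $M/N$ central in $G/N$. If $g\in\ell^1(G,\sigma)$ and $\|g\|_{[M]}<1$, then $\|g^n\|_{[N]}\to0$.
\end{lemma}

\begin{proof}
Choose $\varepsilon>0$ with $c:=\|g\|_{[M]}+2\varepsilon<1$. Write $g=g'+g''$, where $g'$ is supported in a finite set $F\ni e$ and $\|g''\|_1\le\varepsilon$. Put $K=FF^{-1}\cap M$ and $S_k=K^kN$, so that $N=S_0\subseteq S_1\subseteq\dots\subseteq M$. We claim that
\begin{equation}\label{eq:step}
|\lambda(g)u|_{S_k}\le c\,|u|_{S_{k+1}}\qquad(u\in\ell^2(G),\ k\ge0).
\end{equation}

Fix $x\in G$. On $xS_k$, the vector $\lambda(g')u$ depends only on the values of $u$ on $E=\bigcup_{y\in F}y^{-1}xS_k$. Each set in this union lies in a single coset of $M$. If those indexed by $y$ and $z$ lie in the same coset, then $t=yz^{-1}\in K$, and since $x^{-1}tx\in tN$,
\[
z^{-1}xS_k=y^{-1}x\,(x^{-1}tx)\,S_k\subseteq y^{-1}xS_{k+1}.
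\]
So the part of $E$ in any coset of $M$ lies in one left translate of $S_{k+1}$. It follows that $|1_Eu|_M\le|u|_{S_{k+1}}$, and
\[
\|1_{xS_k}\lambda(g')u\|_2\le|\lambda(g')(1_Eu)|_M\le(\|g\|_{[M]}+\varepsilon)\,|u|_{S_{k+1}}.
\]
Adding $|\lambda(g'')u|_{S_k}\le\varepsilon|u|_{S_k}$ proves \eqref{eq:step}.

The elements of $K$ commute modulo $N$, so $S_n$ is a union of at most $(n+1)^{|K|}$ cosets of $N$. Iterating \eqref{eq:step} now gives
\[
|\lambda(g)^nu|_N\le c^n|u|_{S_n}\le c^n(n+1)^{|K|}\,|u|_N.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:power}
Let $G$ be nilpotent and $g\in\ell^1(G,\sigma)$. If $\|\lambda(g)\|<1$, then $\|g^k\|_1<1$ for some $k\ge1$.
\end{prop}

\begin{proof}
Descend a central series from $G$ to $\{e\}$. At each step use Lemma \ref{lem:central} to replace $g$ by a power whose next norm is less than $1$. By \eqref{eq:ends}, the first norm is $\|\lambda(\cdot)\|$ and the last is $\|\cdot\|_1$.
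\end{proof}

\begin{rmk}\label{rmk:full}
By scaling, the spectral radius of $g$ in $\ell^1(G,\sigma)$ is at most $\|\lambda(g)\|$. Taking $g=f^*f$ gives $\|\pi(f)\|\le\|\lambda(f)\|$ for every $*$-representation $\pi$. This reproves $C^*(G,\sigma)=C^*_r(G,\sigma)$ for nilpotent $G$.
\end{rmk}

\begin{thm}\label{thm:wiener}
Let $G$ be a countable nilpotent group, with any multiplier $\sigma$ and any length function $\LL$. If $f\in\Hinf(G,\sigma)$ and $\lambda(f)$ is invertible on $\ell^2(G)$, then $f$ is invertible in $\Hinf(G,\sigma)$. Consequently $\Hinf(G,\sigma)$ is a dense, spectrally invariant Fr\'echet $*$-subalgebra of $C^*(G,\sigma)$, and it is stable under the holomorphic functional calculus. In particular this is true of $\ell^1(G,\sigma)$.
\end{thm}

\begin{proof}
The operator $\lambda(f^*f)$ is positive and invertible, so $g=1-\|\lambda(f)\|^{-2}f^*f$ satisfies $\|\lambda(g)\|<1$. By Proposition \ref{prop:power} and Lemma \ref{lem:weights}, $f^*f$ is invertible in $\Hinf(G,\sigma)$. The element $(f^*f)^{-1}f^*$ is sent by $\lambda$ to $\lambda(f)^{-1}$. As $\lambda$ is injective, it is the inverse of $f$. This gives spectral invariance, and density is clear.

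Let $f\in\Hinf(G,\sigma)$ be arbitrary, and let $\Phi$ be holomorphic near the spectrum of $\lambda(f)$. Off that spectrum, $(z-f)^{-1}$ exists in every Banach algebra $\ell^1_s(G,\sigma)$, and hence is continuous there as a function of $z$. The Cauchy integral defining $\Phi(f)$ therefore converges in every $\ell^1_s(G,\sigma)$.
\end{proof}

We can now collect the results for solenoids.

\begin{cor}\label{cor:main}
Let $p$ be prime and $\theta\in\Omega_p$. Then $(\Sol,\ell^2(\Gamma),\mathcal D_p)$ is a finitely summable spectral triple with smooth subalgebra $\Hinf(\Gamma,\sigma_\theta)$. This is a proper dense Fr\'echet $*$-subalgebra of $\Sol$, stable under the holomorphic functional calculus, on which all iterated commutators with $\mathcal D_p$ are bounded. The triple makes $\Sol$ a Leibniz quantum compact metric space, and it is the inductive realization of spectral triples on the rotation algebras of angles $\theta_{2n}$.
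\end{cor}

\begin{proof}
The $k$-fold commutator of $\mathcal D_p$ with $\lambda(\delta_x)$ is a weighted shift with weights of modulus $|\LL(xy)-\LL(y)|^k\le\LL(x)^k$. So the $k$-fold commutator with $\lambda(f)$ has norm at most $\|f\|_{1,k}$. To see that the subalgebra is proper, choose distinct $x_j\in\Gamma$ with $\LL(x_j)\ge2^j$; then $\sum_j2^{-j}\delta_{x_j}$ lies in $\ell^1(\Gamma,\sigma_\theta)$ but not in $\Hinf(\Gamma,\sigma_\theta)$. The remaining assertions are Theorems \ref{thm:triple}, \ref{thm:qcms}, \ref{thm:limit} and \ref{thm:wiener}.
\end{proof}

\end{document}
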